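\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs}
\newcommand{\mS}{{\mathscr S}}
\newcommand{\mG}{{\mathscr G}}
\newcommand{\mB}{{\mathscr B}}
\newcommand{\mL}{{\mathscr L}}
\newcommand{\oR}{{\mathbb R}}
\newcommand{\oC}{{\mathbb C}}
\newcommand{\oZ}{{\mathbb Z}}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}

\begin{document}

\begin{center}
{\Large\bf Convergent star product algebras at fixed noncommutativity, Gaussians, and maximality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study algebras of rapidly decreasing functions on which the Moyal and Wick-Voros series converge at a fixed value $\vartheta$ of the noncommutativity parameter. Soloviev's algebra $\mS^{1/2}$, which contains no Gaussian, is enlarged to an explicit space $\mG$ of entire functions. This space is an algebra under both products, both series converge on it absolutely in the Schwartz topology, and it contains $e^{-\gamma|x|^2}$ for all $0<\gamma<1/\vartheta$. We prove that $\mG$ is the largest rotation-invariant involutive algebra that contains $\mS^{1/2}$ and has convergent series. This also determines the largest such algebra of Toeplitz operators with Schwartz symbols. For the Moyal product alone, we construct a maximal algebra, strictly larger than $\mS^{1/2}$, in whose own topology the series converges for every $\vartheta$.
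\end{abstract}

\section{Introduction}

Quantum field theories on a noncommutative space-time are built from star products, which are exponentials of bidifferential operators (see \cite{Sz} for a review). The exponential series generally diverges on the Schwartz space $S$. To work with its sum, one needs an algebra of test functions on which it converges. Soloviev \cite[Theorem~2]{S10} proved that the space $\mS^{1/2}$ of entire functions satisfying
\[
|f(x+iy)|\le C_{N,\epsilon}(1+|x|)^{-N}e^{\epsilon|y|^2}\qquad\text{for all }N\text{ and all }\epsilon>0
\]
is a topological algebra under the Moyal and Wick-Voros products, with absolutely convergent series. (For this form of the definition, see \cite{S13}.) He also stated, without proof, that it is the largest space with the properties listed in his theorem. But his analysis of causality requires test functions of Gaussian decrease, and $\mS^{1/2}$ has none. They had to be taken from spaces that are not algebras.

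The same restriction occurs elsewhere. Omori, Maeda, Miyazaki, and Yoshioka \cite{OMMY} proved convergence of the Moyal series for entire functions of order at most two and minimal type. Extensions to other orderings and to infinite dimensions were obtained in \cite{S13,W,SW}, and the Wick product was treated in \cite{BRW}. The critical exponent is known to be sharp within the usual scales of spaces \cite{OMMY,S07}. Heins \cite{H} recently stressed that the minimal-type algebra contains no Gaussians and pointed to a partial remedy, based on analytic vectors, in \cite{EHW}. We know of no earlier description of a maximal algebra at a fixed value of the parameter.

We give such a description here. Let $\oR^d$ be a product of $n$ planes with coordinates $x_j\in\oR^2$, each with noncommutativity parameter $\vartheta$. The algebra $\mG$ consists of the entire functions that satisfy, for some $\gamma<1/\vartheta$ and all $N$ and $\epsilon>0$,
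\[
|f(x+iy)|\le C_{N,\epsilon}(1+|x|)^{-N}\exp\Big(\gamma\sum_j(|y_j|^2-|x_j|^2)_++\epsilon|y|^2\Big).
\]
The case $\gamma=0$ is $\mS^{1/2}$. Under either product, exponents $\alpha$ and $\beta$ combine into at most $(\alpha+\beta)/(1+\vartheta^2\alpha\beta)$, so the limit $1/\vartheta$ is never reached (Theorem~1). Our main result is the converse (Theorem~2): every rotation-invariant involutive Moyal algebra between $\mS^{1/2}$ and $S$ on which the Wick-Voros series, or the Moyal twisted tensor product series, converges is contained in $\mG$.

Several ingredients are known. The composition law for Gaussians is that of the oscillator semigroup \cite{Ho,F}. Absolutely convergent integral representations of star products were studied in \cite{S18}. The Mellin transform is a standard tool for Toeplitz operators on the Fock space \cite{GV,BL}. Coburn \cite{C} observed that the square of such an operator need not be a Toeplitz operator, and our maximality proof develops this obstruction by applying it to arbitrarily long products.

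In Sec.~2, we find the region of convergence of the series and prove a precise form of the maximality of $\mS^{1/2}$. In Sec.~3, we show that $\mG$ is an algebra. Sections~4 and~5 contain the proof that it is the largest one. In Sec.~6, we consider the Moyal product separately.

\section{The star products and their region of convergence}

Let $d=2n$, and let $\theta$ consist of $n$ diagonal blocks $\left(\begin{smallmatrix}0&\vartheta\\-\vartheta&0\end{smallmatrix}\right)$. After a dilation, we may set $\vartheta=1$. We write $z=x+iy\in\oC^d$, $x_j=(x_j',x_j'')$, and $\hat f(k)=\int f(x)e^{-ik\cdot x}dx$. Put
\[
p_M(k,l)=-\tfrac i2k\theta l,\qquad p_V(k,l)=-\tfrac i2k\theta l-\tfrac12k\cdot l .
\]
The twisted tensor products $f\otimes_Mg$ and $f\otimes_Vg$ have the Fourier transforms $e^{p(k,l)}\hat f(k)\hat g(l)$ with $p=p_M$ and $p=p_V$. The star products $f\star_Mg$ and $f\star_Vg$ are their restrictions to the diagonal. The corresponding {\it series} are obtained by expanding $e^p$. The product $\star_M$ is defined on all of $S$ and makes it a topological algebra with complex conjugation as involution. The operator $T=e^{\Delta/4}$ multiplies $\hat f$ by $e^{-|k|^2/4}$.

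We first note that polynomial factors play no role in our estimates.

\medskip
{\bf Lemma 1.} {\it Let $0\le W(z)\le c|y|^2$. If $f\in S$ extends to an entire function with $|f(z)|\le C(1+|z|)^{N_0}e^{W(z)}$, then
\[
|f(z)|\le C_{N,\epsilon}(1+|x|)^{-N}e^{W(z)+\epsilon|y|^2}
\]
for all $N$ and $\epsilon>0$. For fixed $C$ and $N_0$, the constants are uniform on bounded subsets of $S$.

Proof.} This is clear if $\epsilon|y|^2\ge2(N+N_0)\log(2+|x|)$. Otherwise, consider $\tau\mapsto f(x+\tau y)$ on the half-disk $|\tau|\le2$, $\Im\tau\ge0$. It is bounded there by a fixed power of $2+|x|$, and on the diameter by $C_K(2+|x|)^{-K}$ for every $K$. The two-constants theorem at $\tau=i$ gives the claim.

\medskip
Let $\mB$ be the space of those $f\in S$ whose entire extension satisfies $|f(z)|\le Ce^{\gamma|y|^2}$ with some $\gamma<1$. We call a set {\it bounded in $\mB$} if it is bounded in $S$ and has common $C$ and $\gamma$. By Lemma~1 and a shift of the contour in the Fourier integral, this bound implies $e^{|k|^2/4\gamma_1}\hat f\in S$ for every $\gamma_1>\gamma$. Conversely, $e^{|k|^2/4\gamma}\hat f\in L^2$ implies the bound, by the Schwarz inequality. Hence $\mB\subset TS$. For $f$ in a bounded subset of $\mB$, the functions $\sigma=T^{-1}f$ satisfy, with some common $c<\infty$,
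\begin{equation}\label{sig}
|\sigma(z)|\le C_N(1+|x|)^{-N}e^{c|y|^2}.
\end{equation}

{\bf Proposition.} {\it {\rm(a)} Let $e^{|k|^2/4\alpha}\hat f$ and $e^{|k|^2/4\beta}\hat g$ belong to $S$, and let $p=\lambda p_M$ or $p=\lambda p_V$. Then the twisted tensor product series and the star product series converge absolutely in the Schwartz topology, uniformly for complex $|\lambda|\le(\alpha\beta)^{-1/2}$. In particular, they converge at $\lambda=1$ for $f,g\in TS$.

{\rm(b)} Let $f\in S$. If the series for $\bar f\star_Vf$ or the series for $f\otimes_M(f\circ\theta)$ converges in the Schwartz topology, then $e^{|k|^2/4}\hat f\in L^2$.

Proof.} (a) We have $|p|\le|\lambda||k||l|/2\le|k|^2/4\alpha+|l|^2/4\beta$. Also, $\sum_r|\partial^\kappa p^r|/r!$ is at most a polynomial times $e^{|p|}$. The series $\sum_rp^r(\hat f\otimes\hat g)/r!$ therefore converges absolutely in the weighted $L^1$ seminorms of the derivatives, which define the Schwartz topology.

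(b) The integral of the $r$th term of $\bar f\star_Vf$ is $(2\pi)^{-d}\int|\hat f|^2(|k|^2/2)^rdk/r!$, and we can sum over $r$. In the second case, the terms are bounded in $S(\oR^{2d})$. Evaluating their Fourier transforms at $l=-\theta k$ gives $|\hat f(k)|^2(|k|^2/2)^r/r!\le C_N(1+|k|)^{-N}$. It remains to take $r=\lfloor|k|^2/2\rfloor$ and use Stirling's formula.

\medskip
{\bf Corollary 1.} {\it Let $E\subset S$ be closed under conjugation and pointwise multiplication. If the Wick-Voros series converges in $S$ for all pairs in $E$, then $E\subset\mS^{1/2}$.

Proof.} Apply (b) to the pointwise powers of $f\in E$. This gives $|f(z)|^r\le C_re^{|y|^2}$ for all $r$, and Lemma~1 applies.

\medskip
This is a precise form of the maximality stated in \cite{S10}. The zeroth term of the series is $fg$, so a larger involutive algebra cannot contain all the terms of the Wick-Voros series. It can, however, contain the sum.

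\section{An algebra containing Gaussians}

For $0\le\gamma<\infty$, put $W_\gamma(z)=\gamma\sum_j(|y_j|^2-|x_j|^2)_+$. Let $\mG_\gamma$ be the Fr\'echet space of entire functions with finite norms
\[
\|f\|_{\gamma,\epsilon,N}=\sup_z(1+|x|)^N|f(z)|e^{-W_\gamma(z)-\epsilon|y|^2},\qquad\epsilon>0,\quad N\ge0,
\]
and let $\mG=\bigcup_{\gamma<1}\mG_\gamma$. Then $\mG_0=\mS^{1/2}$ and $\mG\subset\mB$. Each $\mG_\gamma$ is invariant under conjugation and under rotations of each of the $n$ planes. It contains the Gaussians $\exp(-\sum_j\gamma_j|x_j|^2)$ with $0<\gamma_j\le\gamma$, and their products with all entire functions of order at most two and minimal type. By part (b) of the Proposition, $e^{-|x|^2}$ is already outside the region of convergence.

\medskip
{\bf Theorem 1.} {\it Let $\alpha,\beta<1$ and $\gamma=(\alpha+\beta)/(1+\alpha\beta)$. Both $\star_M$ and $\star_V$ map $\mG_\alpha\times\mG_\beta$ continuously into $\mG_\gamma$. Thus $\mG$ is an algebra under both products. Their series converge absolutely in $S$, and the sums are holomorphic in the deformation parameter $\lambda$ for $|\lambda|<(\alpha\beta)^{-1/2}$. For every $c<\infty$, the operator $T$ maps $\mG_c$ continuously into $\mG_{c/(1+c)}$.}

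\medskip
We use P\'olya's representation \cite[Ch.~5]{B}. For a compact convex set $K\subset\oC$, let $H_K(t)=\max_{a\in K}\Re(-at)$. If $F$ is entire and $|F|\le Ae^{H_K}$, then
\begin{equation}\label{pol}
F(t)=\oint e^{-at}\check F(a)\,da,\qquad|\check F(a)|\le A/\mathop{\rm dist}(a,K),
\end{equation}
along any contour surrounding $K$. The function $\check F$ is a Laplace integral of $F$ along a ray. Hence \eqref{pol} preserves holomorphic dependence on parameters and can be applied to several variables in turn.

\medskip
{\it Proof of Theorem 1.} The assertions about the series follow from the Proposition. For the rest, we first let $n=1$. We consider the averages
\[
{\cal A}\Phi(z)=\int\Phi(z+U,z+V)\,d\mu
\]
over a probability measure $d\mu\propto e^{-Q}$ in the variables $\xi,\eta\in\oR^2$, in three cases:
\[
\begin{array}{llll}
(M)&U=\xi+i\eta,&V=\theta^T(\eta+i\xi),&Q=2|\xi|^2+2|\eta|^2;\\
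(V)&U=\xi+i\theta\xi,&V=\xi-i\theta\xi,&Q=2|\xi|^2;\\
(T)&U=\xi,&V=0,&Q=|\xi|^2.
\end{array}
\]
In case $(T)$, $\Phi$ depends only on its first argument, and we set $\alpha=c$, $\beta=0$, $\gamma=c/(1+c)$. In each case,
\begin{equation}\label{dom}
\alpha|\Im U|^2+\beta|\Im V|^2\le\rho Q\qquad\text{with some }\rho<1 .
\end{equation}
The mean of $e^{ik\cdot U+il\cdot V}$ is $e^{p_M}$, $e^{p_V}$, and $e^{-|k|^2/4}$, respectively. By \eqref{dom}, we may average under the Fourier integrals, so ${\cal A}$ represents $\star_M$, $\star_V$, and $T$. It takes $e^{-az\cdot z-bw\cdot w}$ to a constant multiple of $e^{-c(a,b)z\cdot z}$, where $c(a,b)$ is, respectively,
\[
\frac{a+b}{1+ab},\qquad a+b-2ab,\qquad\frac a{1+a}.
\]
Each of these functions maps $[0,\alpha]\times[0,\beta]$ into $[0,\gamma]$.

We claim that for every $\epsilon_1>0$ there are $\epsilon>0$ and $C$ such that, for entire $\Phi$,
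\begin{equation}\label{cl}
|\Phi(z,w)|\le Ae^{W_\alpha(z)+W_\beta(w)+\epsilon|\Im z|^2+\epsilon|\Im w|^2}
\ \Longrightarrow\ |{\cal A}\Phi(z)|\le CAe^{W_\gamma(z)+\epsilon_1|y|^2}.
\end{equation}

Suppose first that $|x|\ge L|y|$. If $W_\alpha(z+U)\ne0$, then $(L-1)|y|\le2|U|$. Hence
\[
W_\alpha(z+U)\le\alpha\big(|\Im U|+2|U|/(L-1)\big)^2,
\]
and similarly for $V$. We fix $L$ large. For small $\epsilon$, \eqref{dom} then gives $|{\cal A}\Phi(z)|\le CAe^{4\epsilon|y|^2}$.

For the region $|x|\le L|y|$, we represent $\Phi$ as a superposition of Gaussians. Let $u=z'+iz''$ and $v=z'-iz''$, so that $z\cdot z=uv$, $2|z|^2=|u|^2+|v|^2$, and $W_\alpha(z)=H_{[0,\alpha]}(uv)$. An entire function with $|f|\le Ae^{W_\alpha+\epsilon|z|^2}$ can be written as
\[
f=\sum_{m\ge0}u^mf_m(uv)+\sum_{m>0}v^mf_{-m}(uv).
\]
For $m\ge0$, the Cauchy inequality on the circle $|u|^2=|t|+m/\epsilon$, $v=t/u$, and its analogue in $v$, give
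\[
|f_{\pm m}(t)|\le A(e\epsilon/m)^{m/2}e^{H_{[0,\alpha]}(t)+\epsilon|t|}.
\]
We apply \eqref{pol} on the contour at a distance $\delta\ge2\epsilon$ from $[0,\alpha]$. We then sum over $m$, using $(e\epsilon|u|^2/m)^{m/2}\le2^{-m/2}e^{\epsilon|u|^2}$. Doing this in both arguments of $\Phi$, we obtain
\[
\Phi(z,w)=\oint\!\!\oint e^{-az\cdot z-bw\cdot w}G(a,b;z,w)\,da\,db,\qquad|G|\le C_\delta Ae^{2\epsilon(|z|^2+|w|^2)},
\]
with $G$ entire in $z$ and $w$.

The exponent $-a(z+U)\cdot(z+U)-b(z+V)\cdot(z+V)-Q$ is a quadratic polynomial in the integration variables. For small $\delta$, its quadratic part has a uniformly negative definite real part, by \eqref{dom}. Its stationary point is $O(|z|)$, and its critical value is $-c(a,b)z\cdot z$. We shift the integration to pass through this point. Since $c(a,b)$ is within $O(\delta)$ of $[0,\gamma]$, we find
\[
|{\cal A}\Phi(z)|\le C_\delta Ae^{W_\gamma(z)+C_0(\delta+\epsilon)|z|^2},
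\]
where $C_0$ does not depend on $\delta$ or $\epsilon$. As $|z|^2\le(1+L^2)|y|^2$, this proves \eqref{cl}.

For general $n$, we apply \eqref{cl} to each plane in turn, treating the other variables as parameters. The results are bounded in $S$ when the factors range over bounded sets, so Lemma~1 restores the weights $(1+|x|)^N$. The three maps are therefore bounded. Bounded linear and bilinear maps of Fr\'echet spaces are continuous, and the proof is complete.

\section{Rotation-invariant algebras and the Mellin transform}

The torus ${\mathbb T}^n$ acts on $\oR^d$ by rotations $R_\phi$ of the $n$ planes. These are automorphisms of both products. We call a subspace $E\subset S$ {\it rotation invariant} if
\[
f_\mu=\int f\circ R_\phi\,d\mu(\phi)\in E
\]
for every $f\in E$ and every finite complex measure $\mu$ on ${\mathbb T}^n$. Any complete locally convex space that is continuously embedded in $S$ and carries a continuous action of the torus has this property, and so does $\mG$. No topology on $E$ is needed below.

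\medskip
{\bf Theorem 2.} {\it Let $E$ be a rotation-invariant subalgebra of $(S,\star_M)$ that contains $\mS^{1/2}$ and is closed under conjugation. Suppose that the series for $f\star_Vg$ converges in the Schwartz topology for all $f,g\in E$, or that the series for $f\otimes_Mg$ does. Then $E\subset\mG$.}

\medskip
Together with Theorem~1, this says that $\mG$ is the largest such algebra. In this section and the next, $E$ is as in the theorem and $\star$ means $\star_M$.

\medskip
{\bf Lemma 2.} {\it We have $E\subset\mB$.

Proof.} Let $f\in E$. By the Proposition, $e^{|q|^2/4}\,\widehat{g\star f}(q)\in L^2$ for all $g\in\mS^{1/2}$. By the closed graph theorem, its norm is at most $C\|g\|_{0,\epsilon,N}$ for some $\epsilon$ and $N$. Fix $g_0\in\mS^{1/2}$ with $\int g_0=1$, and take $g(x)=e^{ik\cdot x}g_0(x-a)$. Then $\|g\|_{0,\epsilon,N}\le C(1+|a|)^Ne^{|k|^2/2\epsilon}$, and $u_a=\widehat{g\star f}$ is given by
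\[
u_a(q)=(2\pi)^{-d}e^{-\frac i2k\theta q}\int\hat g_0(l)\hat f(q-k-l)e^{-il\cdot a-\frac i2l\theta q}\,dl .
\]
Hence $|\int u_a(q)\,da|=|\hat f(q-k)|$. Integration by parts gives $|u_a(q)|\le C_K(1+|q|)^K(1+|a|)^{-K}$ for all $K$.

Set $k=\delta q_0$, and let $B$ be the unit ball centered at $q_0$. We now have two bounds for $\|u_a\|_{L^2(B)}$. We take their weighted geometric mean, with a small weight on the second and $K$ large, and integrate over $a$. This gives
\[
\|\hat f\|_{L^2(B-k)}\le C_be^{-b|q_0|^2}\qquad\text{for every }b<\tfrac14-\delta^2/2\epsilon .
\]
The ball $B-k$ is centered at $(1-\delta)q_0$, and for small $\delta$ we can choose $b>(1-\delta)^2/4$. Therefore $e^{|q|^2/4\gamma}\hat f\in L^2$ for some $\gamma<1$, as required.

\medskip
This is the only use of the inclusion $\mS^{1/2}\subset E$. It can be dropped from Theorem~2 if the series are assumed to converge for some $\lambda>1$, because the Proposition then gives $E\subset\mB$ directly.

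We introduce polar coordinates by $\zeta_j=(x_j'+ix_j'')/\sqrt2=\sqrt{t_j}\,e^{i\phi_j}$. A function has {\it degree} $m\in\oZ^n$ if it is $e^{-im\cdot\phi}$ times a function of $t$. Degrees add under $\star$ and are preserved by $T$. From now on, we fix $f\in E$ and let $f_m\in E$ be its component of degree $m$. A {\it word} is a star product of finitely many factors, each equal to $f_m$ or to its conjugate, with the same $m$ throughout.

\medskip
{\bf Lemma 3.} {\it The words of any fixed pattern, as $m$ ranges over $\oZ^n$, form a bounded set in $\mB$.

Proof.} Replace the $r$ factors with averages $f_{\mu_i}$ or $(\bar f)_{\mu_i}$. We obtain a continuous $r$-linear map from the Banach space of measures to $S$, with values in $\mB$. Each set $\{g:|g(z)|\le Ce^{\gamma|y|^2}\}$ is closed in $S$ by Montel's theorem, and countably many of them cover $\mB$. By Baire's theorem, one of them contains the image of a product of balls. By multilinearity, its multiple contains the image of the product of unit balls. The factors of a word correspond to measures of norm one, which proves the lemma.

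\medskip
The Weyl correspondence turns $\star$ into the operator product. The operator with Weyl symbol $g=T\sigma$ is the Toeplitz, or anti-Wick, operator $\pi^{-n}\int\sigma\,|\zeta\rangle\langle\zeta|\,d^{2n}\zeta$, where $|\zeta\rangle$ are the coherent states \cite[Sec.~2.7]{F}. Let $g\in\mB$ have degree $m$, and write $\sigma=e^{-im\cdot\phi}\sigma_0(t)$. Integration over the angles shows that the operator takes $e_k=(a^*)^k|0\rangle$ to $F_g(k)e_{k+m}$, where
\begin{equation}\label{F}
F_g(\nu)=\frac1{\Gamma(\nu+m+1)}\int_{\oR_+^n}\sigma_0(t)\,t^{\nu+m/2}e^{-t}\,dt .
\end{equation}
Here and below, gamma functions, powers, and exponentials of vectors mean products over $j$. Put $h_j=\lfloor m_j/2\rfloor$. The function $\psi(t)=t^{m/2-h}\sigma_0(t)$ is entire, because $\sigma_0$ is $\prod_jt_j^{|m_j|/2}$ times an entire function. We define
\begin{equation}\label{chi}
\chi_g(\nu)=\frac1{\Gamma(\nu+1)}\int_{\oR_+^n}\psi(t)\,t^\nu e^{-t}\,dt,
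\quad\text{so that}\quad
F_g(\nu)=\frac{\Gamma(\nu+h+1)}{\Gamma(\nu+m+1)}\,\chi_g(\nu+h).
\end{equation}
For $\nu\in\oC^n$, we write
\[
|\nu|=\sum_j|\nu_j|,\qquad\omega(\nu)=\sum_j(|\nu_j|-\Re\nu_j),\qquad\nu^-=\sum_j(-\Re\nu_j)_+\le\omega(\nu)/2 .
\]
For the disk $D_c=\{a:|a-c|\le c\}$, we have $H_{D_c}=c\,\omega$.

\medskip
{\bf Lemma 4.} {\it Let $g$ range over a bounded set in $\mB$ whose elements each have a degree. Then $\chi_g$ and $F_g$ are entire, and with common constants $C$, $C_N$, $s$,
\begin{gather}
|\chi_g(\nu)|\le C(1+|\nu|)^ne^{2\omega(\nu)+s\nu^-}\quad\text{on }\oC^n,\label{ap}\\
|\chi_g(\nu)|\le C_N(1+|\nu|)^{-N}\quad\text{on }\oR_+^n.\label{rd}
\end{gather}
If $g$, $g_1$, and $g\star g_1$ belong to $\mB$, with $g$ and $g_1$ of degrees $m$ and $m^{(1)}$, then}
\begin{equation}\label{comp}
F_{g\star g_1}(\nu)=F_g(\nu+m^{(1)})F_{g_1}(\nu)\qquad\text{\it for all }\nu\in\oC^n.
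\end{equation}

{\it Proof.} We evaluate \eqref{sig} at $z_j=(\sqrt{2t_j},0)$, where $|y|^2=\omega(t)$. This shows that $\psi$ decreases rapidly on $\oR_+^n$ and that $|\psi(t)|\le Ce^{c\omega(t)}$, with a larger $c$. The bound $|\psi|\le C_Nt_j^{-N}$, with $j$ chosen so that $\nu_j$ is largest, gives \eqref{rd}.

By \eqref{pol}, $\chi_g(\nu)=\oint(1+a)^{-\nu-1}\check\psi(a)\,da$, which is entire. We take the $j$th contour at the distance $1/(2+2|\nu_j|)$ from $D_c$ and obtain
\begin{equation}\label{ap0}
|\chi_g(\nu)|\le C\prod_j(1+|\nu_j|)\max_{a\in D_c}|(1+a)^{-\nu_j}|.
\end{equation}
Write $\log(1+a)=\xi+i\eta$. On $D_c$, we have $e^\xi\cos\eta\ge1$. Hence $|\eta|\le\eta_0<\pi/2$ and $\eta^2/2\le\xi\le s=\log(1+2c)$. Since $\eta^2/2+i\eta\in D_2$, it follows that $\log(1+a)\in[0,s]+D_2$. This proves \eqref{ap}.

The integral in \eqref{F} is holomorphic for $\Re\nu_j>-1-(m_j)_+$. This half-plane contains all possible poles of the gamma ratio in \eqref{chi}, so $F_g$ is entire.

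Identity \eqref{comp} holds at all integer points with large coordinates. By \eqref{ap0}, when all $\Re\nu_j$ are large, both sides are bounded by a polynomial times $\exp(2\eta_0\sum_j|\Im\nu_j|)$, with $\eta_0<\pi/2$. Carlson's theorem \cite[Ch.~9]{B}, applied in each variable, completes the proof.

\medskip
The coefficient $2$ in \eqref{ap} does not depend on the bounded set, and hence not on the length of a word. This is the source of the rigidity proved below.

We record three consequences of \eqref{F}--\eqref{comp} for a word $g$ of degree $m$ and the function $\Psi_g=F_{\bar g\star g}=\chi_{\bar g\star g}$. First,
\begin{equation}\label{Psi}
\Psi_g(\mu-h)=b_m(\mu)\,\chi_g(\mu)\,\overline{\chi_g(\bar\mu)},\qquad
b_m(\mu)=\frac{\Gamma(\mu+1)^2}{\Gamma(\mu-h+1)\Gamma(\mu-h+m+1)}.
\end{equation}
Second, $\Psi_g$ vanishes on $|m_j|$ hyperplanes for each $j$. They are $\nu_j=0,\dots,|m_j|-1$ if $m_j<0$, and $\nu_j=-m_j,\dots,-1$ if $m_j>0$. These zeros come from the factor $1/\Gamma$ in \eqref{F} for $g$ or for $\bar g$. Third, if $m=2h$, then $b_m(\mu)=\prod_j\prod_{i=1}^{|h_j|}(\mu_j+1-i)/(\mu_j+i)$. Since $|\mu_j+i|^2-|\mu_j+1-i|^2=(2i-1)(2\Re\mu_j+1)$, where $i$ is the integer index, we get
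\begin{equation}\label{bl}
\log|b_{2h}(\mu)|\le-\sum_{j:\,h_j\ne0}\frac{h_j^2\Re\mu_j}{(|\mu_j|+|h_j|)^2}\qquad\text{if }\mu^-=0 .
\end{equation}

\section{Maximality of the algebra $\mG$}

We write $\chi_m=\chi_{f_m}$ and use the scale
\[
\Lambda=\Lambda(m,\nu)=\log(2+|\nu|)+\sum_{j:\,m_j\ne0}\frac{m_j^2}{|\nu_j|+|m_j|}.
\]
If $|\delta_j|\le R|m_j|$ for all $j$, then
\begin{equation}\label{sh}
\omega(\nu+\delta)\le2\omega(\nu)+C_R\Lambda,\qquad\log(2+|\nu+\delta|)\le C_R\Lambda .
\end{equation}
The first inequality holds because $\omega(\nu)=2\sum_j(\Im\sqrt{\nu_j})^2$, and the square roots of $\nu_j$ and $\nu_j+\delta_j$ can be chosen to differ by at most $|\delta_j|/\max(|\nu_j|,|\delta_j|)^{1/2}$. For the second, note that $|m_j|\le\max(|\nu_j|,2\Lambda)$. We also use the elementary estimate
\begin{equation}\label{ga}
\log|\Gamma(\mu+p+1)/\Gamma(\mu+1)|=p\log|\mu|+O(p^2/|\mu|),\qquad p\in\oZ,\quad|p|\le|\mu|/2 .
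\end{equation}

Finally, we use the compactness theorem for subharmonic functions \cite[Theorem~4.1.9]{Hor}. Suppose that a sequence $u_k$ of subharmonic functions on $\oC$ is locally uniformly bounded above and that $u_k(0)$ is bounded below. Then a subsequence converges in $L^1_{\rm loc}$, and almost everywhere, to a subharmonic function $u\not\equiv-\infty$ with $u(0)\ge\limsup u_k(0)$. Below, we omit sequence indices and pass to subsequences without comment.

\medskip
{\bf Lemma 5.} {\it For all $L,M\ge0$, there is a constant $C$, independent of $m$, such that $|\chi_m(\nu)|\le Ce^{-M\Lambda}$ whenever $\omega(\nu)\le L\Lambda$.

Proof.} We first consider real $\nu$ with $\nu_j\ge2|m_j|$ for all $j$. Suppose that $|\chi_m(\nu)|e^{M\Lambda}\to\infty$ along a sequence of such pairs $(m,\nu)$. By \eqref{rd}, $\log(2+|\nu|)=o(\Lambda)$. Hence $\Lambda\to\infty$, and for some fixed $j$,
\begin{equation}\label{j}
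m_j^2/(\nu_j+|m_j|)\ge\Lambda/2n .
\end{equation}
Put $g=f_m$, $\Psi=\Psi_g$, and $\mu(\tau)=\nu-h+\tau m$. The subharmonic functions $\Lambda^{-1}\log|\Psi(\mu(\tau))|$ are locally uniformly bounded above by \eqref{ap} and \eqref{sh}. They are bounded below at $\tau=0$ by \eqref{Psi} and \eqref{ga}. Let $u$ be their limit.

We show that $u$ is constant. The words $\bar g^{\star l}\star(\bar g\star g)^{\star r}\star g^{\star l}$ and $g^{\star l}\star(\bar g\star g)^{\star r}\star\bar g^{\star l}$ have degree zero. By \eqref{comp}, their functions $F=\chi$ are
\[
\Psi(\mu+lm)^r\prod_{q=0}^{l-1}\Psi(\mu+qm)\qquad\text{and}\qquad\Psi(\mu-lm)^r\prod_{q=1}^l\Psi(\mu-qm).
\]
If $|\Re\tau|\le1$, then $\mu(\tau)^-=0$. Lemma~3, \eqref{ap}, and \eqref{sh} therefore give, for almost all such $\tau$,
\[
r\,u(\tau+l)+\sum_{q=0}^{l-1}u(\tau+q)\le C(\tau),\qquad r\,u(\tau-l)+\sum_{q=1}^lu(\tau-q)\le C(\tau),
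\]
where $C(\tau)$ does not depend on $r$. Letting $r\to\infty$, we find $u\le0$ on $\oC$. By Liouville's theorem for subharmonic functions, $u$ is a finite constant $u_0$.

Suppose that $\nu_j/|m_j|$ stays bounded. Then $\Psi(\mu(\tau))$ has $|m_j|$ zeros in a fixed disk, and $|m_j|\ge\Lambda/2n$ by \eqref{j}. The Riesz measures of our functions thus have mass at least $1/2n$ in this disk. But they converge weakly to the Riesz measure of a constant, which is a contradiction.

Suppose instead that $\nu_j/|m_j|\to\infty$. For $G=g^{\star2r}$, formulas \eqref{comp} and \eqref{Psi} give
\[
\prod_{q=-r}^{r-1}\Psi(\mu+qm)=b_{2rm}(\mu)\,\chi_G(\mu)\,\overline{\chi_G(\bar\mu)} .
\]
We set $\mu=\mu(\tau)$ with $|\tau|\le1$. By \eqref{ap}, \eqref{bl}, and \eqref{j}, the limit satisfies $2ru_0\le C-r^2/2n$, with $C$ independent of $r$. This fails for large $r$. The estimate is therefore proved, for every $M$, when $\nu_j\ge2|m_j|$.

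Now let $\nu\in\oR_+^n$ be arbitrary, and consider $\tau\mapsto\chi_m\big((\nu_j+\tau|m_j|)_j\big)$. It is bounded by $Ce^{C\Lambda}$ for $|\tau|\le4$. On the segment $[2,3]$, it is bounded by $C_Ke^{-K\Lambda}$ for every $K$. The two-constants theorem gives the required estimate at $\tau=0$.

Finally, let $\omega(\nu)\le L\Lambda$, and write $\nu_j=(\xi_j+i\eta_j)^2$ and $\nu_j(\tau)=(\xi_j+\tau\eta_j)^2$. For $|\tau|\le2$, we have $\omega(\nu(\tau))\le4L\Lambda$ and $|\nu_j(\tau)|\le5|\nu_j|$. Hence $|\chi_m(\nu(\tau))|\le Ce^{C\Lambda}$. For real $\tau\in[-2,2]$, we also have $\Lambda(m,\nu(\tau))\ge\Lambda/10-C_L$. Indeed, if $|\xi|\ge4|\eta|$, then $|\nu(\tau)|\ge|\nu|/5$. Otherwise $|\nu|\le9L\Lambda$, so the logarithm in $\Lambda$ is at most $\Lambda/2+C_L$. The two-constants theorem at $\tau=i$ finishes the proof.

\medskip
{\bf Lemma 6.} {\it For every $\epsilon>0$, we have $|\chi_m(\nu)|\le C_\epsilon e^{\epsilon\omega(\nu)}$ for all $m$ and all $\nu$ with $\nu^-=0$.

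Proof.} Suppose that $|\chi_m(\nu)|e^{-\epsilon\omega}\to\infty$ along a sequence, where $\omega=\omega(\nu)$. By Lemma~5, $\Lambda=o(\omega)$. Consider the functions $\omega^{-1}\log|\chi_m(\nu+\tau m)|$. By \eqref{ap} and \eqref{sh}, their upper limit is at most $4+s$ on every compact set. At $\tau=0$, they are eventually at least $\epsilon$. Their limit is bounded above on $\oC$ and is therefore a constant $v_0\ge\epsilon$.

Let $G=f_m^{\star2r}$ and $\mu=\nu-h+\tau m$. By \eqref{chi} and \eqref{comp},
\begin{gather*}
\chi_G(\mu+rm)=\rho\prod_{q=0}^{2r-1}\chi_m(\nu+(\tau+q)m),\\
\rho=\frac{\Gamma(\mu+2rm+1)}{\Gamma(\mu+rm+1)}\prod_{q=0}^{2r-1}\frac{\Gamma(\mu+qm+h+1)}{\Gamma(\mu+qm+m+1)}.
\end{gather*}
We may assume that, for each $j$, either $m_j=0$ throughout or $\nu_j/m_j$ has a limit in $\oC\cup\{\infty\}$. For any sufficiently large fixed $|\tau|$, we then eventually have
\[
|\nu_j+\tau m_j|\ge\max\big(|\nu_j|/2,\,(4r+2)|m_j|\big).
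\]
In \eqref{ga}, the coefficients of the $j$th logarithm add up to $r(2h_j-m_j)$, which is $0$ or $-r$. Hence $\log|\rho|=O(\Lambda)=o(\omega)$.

Next, $\mu+rm=\nu+\delta$ with $|\delta_j|\le R|m_j|$ for a fixed $R$. If $\Re(\nu_j+\delta_j)<0$, then $|\nu_j|\le\omega+R|m_j|$. In that case $m_j^2\le\Lambda(\omega+(R+1)|m_j|)$, so $m_j=o(\omega)$. Therefore $(\nu+\delta)^-=o(\omega)$. Lemma~3, \eqref{ap}, and \eqref{sh} now give $\log|\chi_G(\mu+rm)|\le4\omega+o(\omega)$. Passing to the limit for almost every such $\tau$, we obtain $2rv_0\le4$ for all $r$. This contradicts $v_0\ge\epsilon$.

\medskip
{\it Proof of Theorem 2.} We first show that there is an $s_1$ such that, for all $\epsilon>0$, $M\ge0$, $m$, and $\nu$,
\begin{equation}\label{gl}
|\chi_m(\nu)|\le C_{\epsilon,M}\,e^{s_1\nu^-+\epsilon\omega(\nu)-M\Lambda}.
\end{equation}
By Lemma~5, we need only consider the case where $\omega=\omega(\nu)$ exceeds both $\Lambda$ and $M\Lambda/\epsilon$. Consider $\tau\mapsto\chi_m\big((\nu_j+\nu^--\tau)_j\big)$ on the half-disk $|\tau|\le\omega$, $\Re\tau\ge0$. The value of the function $\omega$ at the argument is at most $4n\omega$. By Lemma~6, our function is bounded by $C_\epsilon e^{4n\epsilon\omega}$ on the diameter. By \eqref{ap}, it is bounded by $Ce^{C_1\omega}$ on the arc, with $C_1$ independent of $\epsilon$ and $M$. The harmonic measure of the arc at $\tau=\nu^-$ is at most $2\nu^-/\omega$. After renaming $\epsilon$, we obtain \eqref{gl} with $s_1=2C_1$.

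We now return to $\sigma=T^{-1}f$. Let $\psi_m$ be the function $\psi$ associated with $f_m$. Let $\epsilon\le1/4$, $M\ge1$, and $0\le\kappa_j\le\sqrt M/2$. By the inequality between arithmetic and geometric means,
\[
M\Lambda\ge\sum_j\big(\kappa_j|m_j|-\kappa_j^2|\nu_j|/M\big).
\]
Hence \eqref{gl} allows us to apply \eqref{pol} to $\chi_m$, with $A=C\exp(-\sum_j\kappa_j|m_j|)$ and the sets
\[
K_j=[0,s_1]+D_\epsilon+\{a:|a|\le\kappa_j^2/M\}.
\]
We claim that
\[
\psi_m(t)=\oint\check\chi_m(a)\prod_je^{a_j}e^{-(e^{a_j}-1)t_j}\,da .
\]
Indeed, the contours can be taken in the strip $|\Im a_j|\le3/4$, where $\Re e^{a_j}>0$. Both sides then have the same transform \eqref{chi}, and the Mellin transform is injective.

If $a\in D_\epsilon$, then $|a|^2\le2\epsilon\Re a$, from which $e^a-1\in D_{8\epsilon}$. Consequently, $a\mapsto e^a-1$ takes $K_j$ into
\[
[0,2c]+D_{C_2\epsilon}+\{a:|a|\le C_2\kappa_j^2/M\},
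\]
where $2c=e^{s_1}-1$ and $C_2$ depend only on $s_1$. Taking the $j$th contour at the distance $1/(4+4|t_j|)$ from $K_j$, we get
\begin{equation}\label{ps}
|\psi_m(t)|\le C(1+|t|)^n\exp\Big(2c\,t^-+C_2\epsilon\,\omega(t)+\sum_j\big(C_2\kappa_j^2|t_j|/M-\kappa_j|m_j|\big)\Big),
\end{equation}
with $C$ independent of $m$ and $\kappa$.

For complex $z$, put $\zeta_j^\pm=(z_j'\pm iz_j'')/\sqrt2$, $t_j=\zeta_j^+\zeta_j^-$, and $\ell_j=\frac12\big|\log|\zeta_j^+/\zeta_j^-|\big|$. Then
\[
2c\,t^-=W_c(z),\qquad|y_j|^2=|t_j|-\Re t_j+2|t_j|\sinh^2\ell_j .
\]
Choose $\ell_*\ge1$ with $2ce^{-2\ell_*}\le\epsilon$, and take $M\ge\max(4(\ell_*+1)^2,1/\epsilon)$. Suppose first that $|t_j|\ge1$ and $\ell_j\le\ell_*$ for all $j$. Then
\[
|\sigma(z)|\le\sum_me^{\sum_j\ell_j|m_j|}\,|\psi_m(t)|.
\]
We use \eqref{ps} with $\kappa_j=\ell_j+|t_j|^{-1/2}$, for which $\kappa_j^2|t_j|\le|y_j|^2+2$. The sum over $m$ contributes only a polynomial factor, and we obtain
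\begin{equation}\label{fin}
|\sigma(z)|\le C(1+|z|)^{3n}e^{W_c(z)+C_3\epsilon|y|^2},
\end{equation}
with $C_3$ independent of $\epsilon$.

The other points are handled by the maximum principle. Let $j$ be an index with $|t_j|<1$ or $\ell_j>\ell_*$, and let $|\zeta_j^+|\ge|\zeta_j^-|$ for definiteness. Put $r=\max(|\zeta_j^+|,e^{2\ell_*})$. The point $(\zeta_j^+,\zeta_j^-)$ lies in the bidisk with radii $r$ and $e^{-2\ell_*}r$. On its distinguished boundary, $|t_j|\ge1$ and $\ell_j=\ell_*$, and the $j$th part of the exponent in \eqref{fin} is at most $(1+2C_3)\epsilon r^2$. At the original point, $r^2\le e^{4\ell_*}+8|y_j|^2$. Treating all such $j$ in this way, we see that \eqref{fin} holds on all of $\oC^d$ with a larger $C_3$, still independent of $\epsilon$.

By Lemma~1, $\sigma\in\mG_c$. By Theorem~1, $f=T\sigma\in\mG_{c/(1+c)}\subset\mG$. This proves the theorem.

\medskip
Which classes of Toeplitz operators are closed under composition is a question studied in \cite{C,Ba,RRS}, where sufficient conditions and counterexamples were found. The proof above answers it for rotation-invariant classes of Schwartz symbols containing $\mS^{1/2}$. Let $\mG_\infty=\bigcup_{c<\infty}\mG_c$.

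\medskip
{\bf Corollary 2.} {\it The Toeplitz operators with symbols in $\mG_\infty$ form an algebra. If a rotation-invariant space $\Sigma$ with $\mS^{1/2}\subset\Sigma\subset S$ is closed under conjugation, and its Toeplitz operators form an algebra, then $\Sigma\subset\mG_\infty$.

Proof.} We have shown that $T^{-1}E\subset\mG_\infty$. Taking $E=\mG$ and using Theorem~1, we obtain $T\mG_\infty=\mG$, which is the first assertion. For the second, take $E=T\Sigma$. It contains $T\mS^{1/2}=\mS^{1/2}$, and the series converge on it by the Proposition.

\medskip
Rotation invariance cannot be omitted from Theorem~2 when $n\ge2$. The substitution $(x_1,x_2)\mapsto(x_1+x_2,x_1-x_2)/\sqrt2$ preserves both products and takes $\mG$ to an algebra satisfying all the other hypotheses. That algebra contains Gaussians with a nonzero term $x_1\cdot x_2$ in the exponent. They have positive type on the set where all $z_j\cdot z_j=0$. Since $W_\gamma$ vanishes there, they are not in $\mG$.

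\section{The Moyal product alone}

Corollary~1 relies on the Wick-Voros series. For the Moyal series, $\mS^{1/2}$ is not maximal even if we require convergence in the topology of the algebra and for every value of the parameter. Write $y'=(y_j')_j$ and $y''=(y_j'')_j$. Let $\mL_b$ be the Fr\'echet space of entire functions with finite norms
\[
\sup_z(1+|x|)^N|f(z)|e^{-b|y'|^2-\epsilon|y''|^2},\qquad\epsilon>0,\quad N\ge0,
\]
and let $\mL=\bigcup_{b>0}\mL_b$. This space contains $\mS^{1/2}$ and also the functions $e^{-\gamma|x'|^2}g(x'')$ with any $\gamma>0$ and $g\in\mS^{1/2}(\oR^n)$.

\medskip
{\bf Theorem 3.} {\it For $f,g\in\mL_b$, the Moyal series with the matrix $\lambda\theta$ converges absolutely in $\mL_{4b}$, locally uniformly in $\lambda\in\oC$, and defines a continuous bilinear map. Conversely, if $f\in S$ and the Moyal series for $f\star_Mg$ converges in $S$ for every $g\in\mL$, then $f\in\mL$.

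Proof.} Let $\kappa=(\kappa',\kappa'')$ be a multi-index. The Cauchy inequalities, with radii $\sqrt{\kappa_j'/b}$ and $\sqrt{\kappa_j''/\epsilon}$, give
\[
(1+|x|)^N|\partial^\kappa f(z)|\le C\sqrt{\kappa!}\,(C_0b)^{|\kappa'|/2}(C_0\epsilon)^{|\kappa''|/2}e^{2b|y'|^2+2\epsilon|y''|^2}.
\]
Here $C$ is a continuous seminorm of $f$, and $C_0$ denotes absolute constants. The terms of the Moyal series are
\[
\pm\frac{(i\lambda/2)^{|\kappa|}}{\kappa!}\,\partial^{(\kappa',\kappa'')}f\;\partial^{(\kappa'',\kappa')}g .
\]
Their norms with the parameters $4b$ and $4\epsilon$ are at most $C(C_0|\lambda|\sqrt{b\epsilon})^{|\kappa|}$. Since $\epsilon$ is arbitrary, the first assertion follows.

For the converse, fix $b$. By the Banach-Steinhaus theorem, the suprema of all the terms of $f\star_Mg$ are bounded by a multiple of one norm of $g\in\mL_b$, with some $\epsilon$ and $N$. Choose $g_*\in S$ with compactly supported Fourier transform and $0\le g_*\le g_*(0)=1$. Put
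\[
g_r(x)=1-\big(1-g_*(x/(r+1))\big)^{r+1}.
\]
Then $g_r=1+O(|x|^{r+1})$ and $0\le g_r\le(r+1)g_*(x/(r+1))$, and the support of $\hat g_r$ lies in a fixed ball. Hence $(1+|x|)^N|g_r(z)|\le C(r+1)^{N+d+1}e^{C|y|}$. We take $g=e^{ik\cdot x}g_r(x-a)$ and evaluate the $r$th term of the series at $a$:
\[
\frac{|(k\theta\partial)^rf(a)|}{2^rr!}\le C(1+|a|)^N(r+1)^{N+d+1}e^{|k'|^2/2b+|k''|^2/2\epsilon}.
\]
Choosing $k$ of length $\sqrt{br}$ along the $x_j'$ axis gives
\[
|\partial_{x_j''}^rf(a)|\le C(1+|a|)^N(C_0/b)^{r/2}\sqrt{r!}.
\]
Therefore,
\[
\int|k_j''|^{2r}|\hat f|^2dk=(2\pi)^d\Big|\int\bar f\,\partial_{x_j''}^{2r}f\,dx\Big|\le C(2C_0/b)^rr! .
\]
As $b$ is arbitrary, $e^{M|k_j''|^2}\hat f\in L^2$ for every $M$. The same argument, with $k$ of length $\sqrt{\epsilon r}$ along the $x_j''$ axis, shows that $e^{\delta|k_j'|^2}\hat f\in L^2$ for some $\delta>0$. By H\"older's inequality, $e^{\delta|k'|^2+M|k''|^2}\hat f\in L^2$ for a smaller fixed $\delta$ and all $M$. Hence $|f(z)|\le C_\epsilon e^{|y'|^2/4\delta+\epsilon|y''|^2}$ for all $\epsilon>0$, and Lemma~1 gives $f\in\mL$. The proof is complete.

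\medskip
Thus $\mL$ is an algebra, and it is maximal among all subspaces of $S$ on which the Moyal series converges. Interchanging $x'$ and $x''$ produces a different maximal algebra. For the Moyal star product series alone, there is consequently no largest one.

\section{Conclusion}

The answer to the maximality question depends on what is required of the series. If an involutive algebra must contain the terms of the Wick-Voros series, it lies in $\mS^{1/2}$. If it must contain only the sums, and is closed under the Moyal product, then $\mG$ is the largest rotation-invariant extension of $\mS^{1/2}$. If only the Moyal series is considered, there are different maximal algebras, such as $\mL$.

The algebra $\mG$ unites $\mS^{1/2}$ with test functions of Gaussian decrease, which are needed to probe causality. Its decay rates are optimal: it contains $e^{-\gamma|x|^2}$ for every $0<\gamma<1/\vartheta$, while by Hardy's theorem no nonzero element is $O(e^{-|x|^2/\vartheta})$. We have assumed throughout that $\theta$ is nondegenerate. We have not determined whether rotation invariance is needed in Theorem~2 for a single plane, and we make no claim about the $\theta$-locality of particular field models.

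\end{document}
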